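\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bo}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rg}{rg}
\title{Self-similar blowup for the Klein--Gordon--Zakharov system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct infinitely many smooth self-similar blowup profiles for the three dimensional Klein--Gordon--Zakharov system, for every ion sound speed $0<c<\frac13$. As an application, we show that each profile describes the single point blowup of a finite codimensional family of compactly supported solutions, with no symmetry assumption on the data.
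\end{abstract}
\maketitle

\section{Introduction}
We study singularity formation for the Klein--Gordon--Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}
(\partial_t^2-\Delta+1)u=-nu\\
(c^{-2}\partial_t^2-\Delta)n=\Delta|u|^2
\end{cases}
\end{equation}
for $u:I\times\R^3\to\R^d$ and $n:I\times\R^3\to\R$. The number of components $d\geq1$ is arbitrary, so real and complex, scalar and vector fields are all included. The system models the interaction of Langmuir waves with ion sound waves in a plasma \cite{Zak72,BBC96}. The constant $c>0$ is the ratio of the two propagation speeds. It is of the order of the square root of the electron to ion mass ratio, so $c\ll1$ in the physical situation.

For $c\neq1$, Eq.~\eqref{KGZ} is locally well-posed for $(u,\partial_tu,n,\partial_tn)$ in the energy space $H^1\times L^2\times L^2\times\dot H^{-1}$ \cite{OTT99}, and there are solutions which blow up in finite time \cite{GNW14}. However, the known proofs of blowup argue by contradiction and do not reveal the shape of the singularity. There is also no explicit candidate, such as the ODE blowup of the cubic wave equation: for solutions independent of $x$, the function $n$ is affine in $t$ and $u$ is global. To our knowledge, no blowup solution of Eq.~\eqref{KGZ} with an identified profile has been constructed so far.

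At small scales the mass term is of lower order, which leads to the system
\begin{equation}\label{massless}
(\partial_t^2-\Delta)u=-nu,\qquad (c^{-2}\partial_t^2-\Delta)n=\Delta|u|^2.
\end{equation}
Its scaling symmetry suggests to look for solutions of the form
\begin{equation}\label{ansatz}
u_*(t,x)=\frac{1}{T-t}F\left(\frac{|x|}{T-t}\right)e,\qquad
n_*(t,x)=\frac{1}{(T-t)^2}N\left(\frac{|x|}{T-t}\right),
\end{equation}
where $e\in\R^d$ is a fixed unit vector. For $0<c<\frac13$ we set
\[
K:=\int_0^{\pi/2}\frac{d\alpha}{\sqrt{1-c^2\sin^2\alpha}},\qquad
\rho_c:=\frac12\left(1+3c^2-\sqrt{(1-c^2)(1-9c^2)}\right)^{\frac12}\in(c,1).
\]
Our first theorem provides the profiles.

\begin{thm}\label{thm:profiles}
Let $0<c<\frac13$. For every sufficiently large integer $j$ there are even real analytic functions $F=F_j$ and $N=N_j$ on $\R$ such that \eqref{ansatz} solves Eq.~\eqref{massless} for $t<T$. The numbers $b_j:=F_j(c)$ satisfy
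\[
b_j=\frac{(j+\frac54)\pi}{\sqrt2\,cK}+O(j^{-1}),
\]
and $F_j=b_j(1+O(j^{-2}))$ on $[0,c]$. The function $F_j$ has exactly one zero in $[0,1]$, and this zero tends to $\rho_c$ as $j\to\infty$. Furthermore, $(u_*,n_*)$ extends smoothly to $\{t\leq T\}\setminus\{(T,0)\}$, with
\[
n_*(T,x)=-c^2b_j^2|x|^{-2}.
\]
\end{thm}

Let us comment on this result.
\begin{itemize}
\item The field $u_*$ is almost constant in space inside the sound cone $|x|=c(T-t)$. It changes sign across a thin spherical shell which implodes with speed close to $\rho_c$, faster than sound and slower than the Langmuir waves.
\item The restriction $c<\frac13$ is the condition under which an explicit weight, which governs the position of the shell, has a local minimum between the two cones. We make no claim for $c\geq\frac13$.
\end{itemize}

To state the result for the full system, we write $\bo u=(u,\partial_tu,n,\partial_tn)$, and likewise $\bo u_*$. For $\bo f=(f_1,f_2,f_3,f_4)$ we define
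\begin{align*}
\|\bo f\|_i^2&:=\|f_1\|_{\dot H^{i+1}}^2+\|f_2\|_{\dot H^{i}}^2+\|f_3\|_{\dot H^{i}}^2+c^{-2}\|f_4\|_{\dot H^{i-1}}^2,\\
\bo D_s\bo f&:=\big(sf_1(s\,\cdot),s^2f_2(s\,\cdot),s^2f_3(s\,\cdot),s^3f_4(s\,\cdot)\big).
\end{align*}
For an integer $m\geq2$, let $\Hs$ be the completion of $C_c^\infty(\R^3)$ with respect to the norm $\|\bo f\|_\Hs^2:=\|\bo f\|_0^2+\|\bo f\|_m^2$. We denote by $\B_R$ the closed ball of radius $R$ around $0$, and we fix $\chi\in C_c^\infty(\R^3)$ with support in $\B_1$ and $\chi=1$ on $\B_{1/2}$.

\begin{thm}\label{thm:blowup}
Let $0<c<\frac13$, let $(F,N)$ be one of the profiles from Theorem \ref{thm:profiles}, and let $R>0$. There exist $m\geq2$, constants $\omega,\delta_0,C>0$, and a finite dimensional space $\bo Y\subset C_c^\infty(\R^3)$ such that the following holds for all sufficiently small $T>0$. For every $\bo v\in\Hs$ with support in $\B_{R/T}$ and $\|\bo v\|_\Hs\leq\delta_0$ there is an $\bo h(\bo v)\in\bo Y$, Lipschitz in $\bo v$, such that the solution of Eq.~\eqref{KGZ} with data
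\[
\bo u(0)=\chi(\cdot/R)\,\bo u_*(0)+\bo D_T^{-1}(\bo v+\bo h(\bo v))
\]
exists on $[0,T)$, is supported in $\B_{2R}$, and satisfies
\begin{equation}\label{conv}
\big\|\bo D_{T-t}(\bo u(t)-\bo u_*(t))\big\|_\Hs\leq C\left(\frac{T-t}{T}\right)^\omega.
\end{equation}
Away from $x=0$ the solution extends to $t=T$ with the local regularity of $\Hs$. Moreover, for $|x|\leq T$, $0\leq t\leq T$, and $\ell:=T-t+|x|>0$,
\begin{equation}\label{pointwise}
\ell\,|u(t,x)-u_*(t,x)|+\ell^2|n(t,x)-n_*(t,x)|\leq C(\ell/T)^\omega.
\end{equation}
If $\bo v$ is smooth, for instance if $\bo v=0$, then the solution is smooth on $[0,T)\times\R^3$.
\end{thm}

Again, a few comments are in order.
\begin{itemize}
\item The estimate \eqref{conv} determines the blowup rates:
\[
\|u(t)\|_{L^\infty}\sim\frac{\|F\|_{L^\infty}}{T-t},\qquad
\|n(t)\|_{L^\infty}\sim\frac{\|N\|_{L^\infty}}{(T-t)^2},\qquad
\|\bo u(t)\|_0\simeq (T-t)^{-\frac12}.
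\]
In particular, the solution leaves the energy space at time $T$. By \eqref{pointwise}, it leaves behind the density cavity $n(T,x)\sim-c^2b_j^2|x|^{-2}$ as $x\to0$.
\item Since $R$ is arbitrary, sums of translates give smooth solutions which blow up simultaneously on any prescribed finite set.
\item The dimension of $\bo Y$ is the total multiplicity of the eigenvalues of the linearised operator in the closed right half-plane, including those generated by symmetries. We do not compute it, and we do not claim that this blowup is generic.
\end{itemize}

\subsection{Outline of the proof of Theorem \ref{thm:profiles}}
Most of the work goes into the profiles, so we summarise their construction.
\begin{itemize}
\item In three dimensions the equation for $N$ can be integrated explicitly. What remains is a second order ODE for $f=F/b$, $b=F(c)$, with the parameter $k=\sqrt2\,cb$. It is singular at $\rho=0$, at the sound cone $\rho=c$, and at the light cone $\rho=1$. The solutions which are smooth at $\rho=c$ form a two parameter family, and the other two points impose one condition each.
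\item For large $k$ there is a formal solution close to $1$ which satisfies all conditions to every order in $k^{-1}$. The problem is therefore decided by exponentially small terms. In a coordinate $z$ with $\rho=c\cd z$, the equation is periodic and holomorphic in a strip $|\Im z|<K'$. A Fourier truncation then yields an approximate solution whose error on the real axis is essentially $e^{-3kK'/5}$.
\item We perturb this function at the sound cone by an amount $e^{-ka}$ with $a\leq K'/2$, which dominates the error. For $\rho<c$ the perturbation oscillates like a Bessel function, and regularity at $\rho=0$ becomes a quantisation condition for $k$.
\item For $\rho>c$ the perturbation grows and turns into a kink located at $z\approx ia$. Depending on the sign of a friction coefficient at that point, the kink either overshoots $-1$ or falls back. For $c<\frac13$ both signs occur in the admissible range of $a$, and a connectedness argument produces a solution which is regular at $\rho=1$.
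\end{itemize}

\subsection{Related results}
For the derivation of Eq.~\eqref{KGZ} and its singular limits we refer to \cite{BBC96,Tex07,MasNak08}. Ohta and Todorova \cite{OhtTod07} proved the instability of standing waves by blowup in finite or infinite time. The work closest to ours is that of Guo, Nakanishi, and Wang \cite{GNW14}, who showed that radial solutions below the ground state energy either scatter or blow up in finite time. See also Shi and Wang \cite{ShiWan19} for blowup and norm estimates by a concavity method.

More is known for the Zakharov system, in which the first equation is replaced by a Schr\"odinger equation. In two dimensions, Glangetas and Merle \cite{GlaMer94} found self-similar solutions, and Ghoul, Liu, and Masmoudi \cite{GLM26} recently proved their stability for small values of the branch parameter. In three dimensions, Yin \cite{Yin26} constructed blowup at the scale $(T-t)^{2/3}$, and Liu \cite{Liu26} proved finite time blowup for radial data of negative energy. These results do not apply to Eq.~\eqref{KGZ}, because the term $\partial_t^2u$, which the Zakharov system discards, is of leading order in \eqref{ansatz}. For the cubic wave equation, the formal limit of Eq.~\eqref{massless} as $c\to\infty$, we mention the blowup rate of Merle and Zaag \cite{MerZaa05} and the self-similar solutions found in \cite{BBMW10}.

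Our proof uses several known techniques. The comparison with Bessel functions by a Liouville--Green transformation and a Volterra equation is classical \cite{Olv97}, and it was used in similarity coordinates by Wallauch \cite{Wal22}. Exponentially accurate approximation in analytic classes goes back to Neishtadt \cite{Nei84}, and the division by a positive background solution is due to Lassoued and Mironescu \cite{LasMir99}. That transition layers sit at critical points of a weight is familiar from the inhomogeneous Allen--Cahn equation \cite{Nak03}. Finally, Sections \ref{sec:semigroup} and \ref{sec:nonlinear} follow the semigroup approach of Donninger and Sch\"orkhuber \cite{DonSch16}, in intersections of homogeneous Sobolev spaces as in Glogi\'c \cite{Glo25}.

\section{Similarity coordinates and the profile equation}
From now on $c\in(0,\frac13)$ is fixed. With $\rho=\frac{|x|}{T-t}$ and
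\[
\mathcal LF:=\rho^{-2}\big(\rho^2(1-\rho^2)F'\big)'-2F,
\]
the ansatz \eqref{ansatz} transforms Eq.~\eqref{massless} into
\[
\mathcal LF=NF,\qquad \big(\rho^3N-c^2\rho(N+F^2)\big)''=0.
\]
For $k>0$ we set
\begin{equation}\label{FN}
b=\frac{k}{\sqrt2\,c},\qquad F=bf,\qquad N=\frac{k^2}{2}\,\frac{f^2-1}{\rho^2-c^2}.
\end{equation}
Then $\rho^3N-c^2\rho(N+F^2)=-c^2b^2\rho$, so the second equation holds. Hence, it suffices to find an even analytic solution of
\begin{equation}\label{profile}
(\rho^2-c^2)\mathcal Lf=\frac{k^2}{2}(f^2-1)f,\qquad f(c)=1.
\end{equation}
We also use the variable $\sigma=\rho^2$, in which $\mathcal L=4\sigma(1-\sigma)\partial_\sigma^2+(6-10\sigma)\partial_\sigma-2$.

\subsection{The singular points}
\begin{lem}\label{lem:local}
For $k>0$ and $p\in\R$, Eq.~\eqref{profile} has a unique solution which is analytic near $\rho=c$ and satisfies $f'(c)=p$. It depends continuously on $(k,p)$. A bounded solution of the ODE on an interval $(0,\epsilon)$ extends to an even analytic function near $0$. A bounded solution on $(1-\epsilon,1)$ extends analytically across $1$, and it vanishes identically if $f(1)=0$.
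\end{lem}
\begin{proof}
Let $\nu>0$ and let $G$ be analytic. For functions with bounded derivative and prescribed $g(0)$, the equation $\xi g''+\nu g'=G(\xi,g,\xi g')$ is equivalent to
\[
g'(\xi)=\int_0^1\alpha^{\nu-1}G\big(\alpha\xi,g(\alpha\xi),\alpha\xi g'(\alpha\xi)\big)\,d\alpha.
\]
This is a contraction for $g'$, both on small complex discs and on short intervals with endpoint $0$. So there is exactly one such solution, it is analytic, and it depends continuously on $g(0)$ and on parameters. Eq.~\eqref{profile} takes this form with $\xi=\sigma-c^2$, $f=1+\xi g$, $\nu=2$; with $\xi=\sigma$, $f=g$, $\nu=\frac32$; and with $\xi=\sigma-1$, $f=g$, $\nu=1$.

It remains to check that bounded solutions have bounded $\partial_\sigma f$. Near $0$ and near $1$ they satisfy $(\rho^2(1-\rho^2)f')'=O(\rho^2)$. Thus $\rho^2(1-\rho^2)f'$ has a limit at the endpoint, which must be zero as $f$ is bounded. It follows that $f'=O(\rho)$ near $0$ and $f'=O(1)$ near $1$.
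\end{proof}

No further condition arises outside the light cone.
\begin{lem}\label{lem:exterior}
A solution of Eq.~\eqref{profile} which is analytic at $\rho=1$ extends to $[1,\infty)$, and $\rho f(\rho)=g(1/\rho)$ for a function $g$ which is analytic on $[0,1]$.
\end{lem}
\begin{proof}
With $\zeta=1/\rho$, the function $g$ solves
\[
\big((1-\zeta^2)g'\big)'=\frac{k^2}{2}\,\frac{(1-\zeta^2g^2)g}{1-c^2\zeta^2}.
\]
This equation is regular on $(-1,1)$, and $g$ exists on $[\zeta_0,1]$ for some $\zeta_0<1$. Set
\[
\alpha:=\frac{k^2\zeta^2(1-\zeta^2)}{2(1-c^2\zeta^2)},\qquad
E:=(1-\zeta^2)^2g'^2+g^2+\tfrac12\alpha g^4.
\]
The terms containing $g^3g'$ cancel in $E'$, so $E'=O(g^2+g'^2)+\frac12\alpha'g^4$ on $(0,\zeta_0]$. Since $\alpha'/\alpha$ is bounded below there, we obtain $E'\geq-CE$. Consequently, $g$ and $g'$ stay bounded as $\zeta$ decreases, and $g$ extends past $\zeta=0$.
\end{proof}
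In view of \eqref{FN}, for $\zeta=\frac{T-t}{|x|}\leq1$ we then have
\begin{equation}\label{outer}
u_*=\frac{b\,g(\zeta)}{|x|}\,e,\qquad n_*=\frac{c^2b^2}{|x|^2}\,\frac{\zeta^2g(\zeta)^2-1}{1-c^2\zeta^2}.
\end{equation}

\subsection{Elliptic coordinates}
Let $\sn,\cn,\dn$, and $\cd=\cn/\dn$ be the Jacobi functions of modulus $c$, with quarter periods $K$ and $iK'$ (see \cite[Chapter 22]{DLMF}). We substitute
\[
\rho=c\cd z,\qquad \Big(\frac{d\rho}{dz}\Big)^2=(c^2-\rho^2)(1-\rho^2).
\]
As $z$ runs through $[0,K]$, $\rho$ decreases from $c$ to $0$. As $z=i\eta$ runs through $i[0,K']$, $\rho$ increases from $c$ to $1$, and $\sigma=c$ at $\eta=K'/2$. The function $\sigma$ is even, $2K$-periodic, and holomorphic in $|\Im z|<K'$, with $\sigma=c^2-c^2(1-c^2)z^2+O(z^4)$.

The expression $\rho^2(1-\rho^2)/\frac{d\rho}{dz}$ is a constant multiple of
\[
w(z):=\frac{\cd^2z}{\sn z}.
\]
Therefore, Eq.~\eqref{profile} turns into
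\begin{equation}\label{P}
\mathcal Pf:=\partial_z^2f+\frac{w'}{w}\partial_zf-2(c^2-\sigma)f+\frac{k^2}{2}(f^2-1)f=0.
\end{equation}
The coefficient $w'/w$ is odd and $2K$-periodic. Its only singularities in $|\Im z|<K'$ are simple poles at $K\mathbb Z$, and the residue at $0$ is $-1$. On the imaginary axis we write
\[
W(\eta):=iw(i\eta)>0,\qquad\beta:=W'/W.
\]

\begin{lem}\label{lem:beta}
The function $\beta$ has exactly one zero $\eta_c$ in $(0,K'/2]$. It is negative on $(0,\eta_c)$ and positive on $(\eta_c,K'/2]$, where $\eta_c<K'/2$ corresponds to $\rho=\rho_c$.
\end{lem}
\begin{proof}
Up to a positive constant, $W^2=\sigma^2(1-\sigma)/(\sigma-c^2)$. Hence, $\beta$ has the sign of
\[
-2\sigma^2+(1+3c^2)\sigma-2c^2.
\]
This polynomial equals $-c^2(1-c^2)<0$ at $\sigma=c^2$ and $c(1-c)(1-3c)>0$ at $\sigma=c$. Its smaller root is $\rho_c^2$.
\end{proof}

\section{Construction of the profiles}
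Set
\[
k_j:=\frac{(j+\frac34)\pi}{K},\qquad I_j:=[k_j,k_{j+1}].
\]
In this section $j$ is large and $k\in I_j$. Implicit constants depend only on $c$, unless we indicate otherwise.

\subsection{An approximate solution}
\begin{lem}\label{lem:approx}
There is an even, $2K$-periodic, holomorphic function $f_0$ on $|\Im z|<\frac45K'$, real on both axes and continuous in $k\in I_j$, such that $f_0(0)=1$ and
\[
|f_0(z)-1|\lesssim k^{-2},\qquad
|\mathcal Pf_0(z)|\lesssim k^2|z|^2\exp\left(-\tfrac35kK'+\tfrac34k|\Im z|\right).
\]
\end{lem}
\begin{proof}
Let $\vartheta=\frac45K'$ and $\xi_l=l\pi/K$. Denote by $\mathcal A$ the Banach algebra of series $g=\sum_{l\geq0}g_l\cos(\xi_lz)$ with real coefficients and norm $\|g\|=\sum_l|g_l|e^{\vartheta\xi_l}$. It contains $\sigma$ and $\frac{w'}{w}\sin(\xi_1z)$, since both are even, $2K$-periodic, and holomorphic in $|\Im z|<K'$. By summing a geometric series, we see that
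\[
\frac{\sin(\xi_lz)}{\sin(\xi_1z)}=\sum_{i=0}^{l-1}\cos\big((l-1-2i)\xi_1z\big)
\]
has norm $O(e^{\vartheta\xi_l})$. Thus, if $\Pi$ is the projection onto the frequencies $\xi_l\leq\frac34k_j$, then
\[
\Big\|\frac{w'}{w}g'\Big\|\lesssim k\|g\|\qquad\text{for }g\in\rg\Pi.
\]
Now write $\mathcal P(1+g)=g''+k^2g-G(g)$ with
\[
G(g):=-\frac{w'}{w}g'+2(c^2-\sigma)(1+g)-\frac{k^2}{2}(3g^2+g^3).
\]
We have $\|G(0)\|\lesssim1$, and on a ball of radius $Ck^{-2}$ in $\rg\Pi$ the map $G$ has Lipschitz constant $O(k)$. The inverse of $\partial_z^2+k^2$ on $\rg\Pi$ has norm $O(k^{-2})$. So the contraction principle yields a solution of $g''+k^2g=\Pi G(g)$, continuous in $k$, with $\|g\|\lesssim k^{-2}$ and $\|G(g)\|\lesssim1$. Since $\mathcal P(1+g)=-(1-\Pi)G(g)$ only contains frequencies above $\frac34k_j$,
\begin{equation}\label{residual}
|\mathcal P(1+g)(z)|\lesssim e^{-\frac34k(\vartheta-|\Im z|)}.
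\end{equation}

For an even holomorphic function $f$, the first three terms in \eqref{P} sum to zero at $z=0$. Hence, \eqref{residual} implies $k^2|g(0)|\lesssim e^{-\frac34k\vartheta}$. It follows that $f_0:=1+g-g(0)$ satisfies the bound \eqref{residual} as well, and that $\mathcal Pf_0$ is an even function which vanishes at $0$. The claimed estimate now follows from the Schwarz lemma for $|z|\leq k^{-1}$, and directly from \eqref{residual} for $|z|\geq k^{-1}$.
\end{proof}

By Cauchy's estimates, all derivatives of $f_0$ are $O(k^{-2})$ on $|\Im z|\leq\frac35K'$. We set
\[
f=f_0\varphi,\qquad \varphi=1+h,\qquad \widetilde w:=wf_0^2,\qquad r:=f_0^{-1}\mathcal Pf_0.
\]
Then Eq.~\eqref{P} is equivalent to
\begin{equation}\label{phi}
\varphi''+\frac{\widetilde w'}{\widetilde w}\varphi'+\frac{k^2}{2}f_0^2(\varphi^2-1)\varphi+r\varphi=0,
\end{equation}
and also to
\begin{equation}\label{h}
h''+\frac{\widetilde w'}{\widetilde w}h'+\big(k^2+V(z,h)\big)h=-r,\qquad
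V(z,h):=\frac{k^2}{2}f_0^2(1+h)(2+h)-k^2+r.
\end{equation}
Observe that $|V|\lesssim1$ for $z\in[0,K]\cup i[0,\frac35K']$, provided that $|h|\leq k^{-2}$.

Let $a_0:=\eta_c/2$ and $a_1:=K'/2$. For $(k,a)$ in the rectangle $\mathcal R_j:=I_j\times[a_0,a_1]$, we let $f$ be the solution from Lemma \ref{lem:local} for which
\[
h(z)=qz^2+O(z^4),\qquad q:=e^{-ka}.
\]
This condition fixes $p=f'(c)$ as a continuous function of $(k,a)$. The point of the choice of $a_1$ is the inequality
\begin{equation}\label{margin}
e^{-\frac35kK'}\leq q\,e^{-\frac1{10}kK'}.
\end{equation}

\subsection{Inside the sound cone}
\begin{lem}\label{lem:inner}
There is a continuous function $A:\mathcal R_j\to\R$ with
\begin{equation}\label{A}
A(k,a)=\cos\left(kK-\tfrac{3\pi}{4}\right)+O(k^{-1})
\end{equation}
and the following property. If $A(k,a)=0$, then $f$ extends to an even analytic function of $\rho\in[-c,c]$, and $f=1+O(k^{-2})$ there.
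\end{lem}
\begin{proof}
We modify Eq.~\eqref{h} by replacing the argument $h$ of $V$ with the nearest point of $[-k^{-2},k^{-2}]$. This changes nothing near $z=0$, and makes $V$ bounded. We continue $h$ to $(0,K)$ as a solution of the modified equation.

Near $0$, the function $\widetilde w^{1/2}=f_0\cd z/\sqrt{\sn z}$ is $z^{-1/2}$ times an even function with value $1$ at $0$. About $K$ it is odd, with a simple zero. Therefore, $v:=\widetilde w^{1/2}h$ satisfies
\begin{equation}\label{v}
v''+\Big(k^2-\frac{3}{4z^2}\Big)v=Qv-\widetilde w^{1/2}r,\qquad
Q:=\frac{(\widetilde w^{1/2})''}{\widetilde w^{1/2}}-\frac{3}{4z^2}-V,
\end{equation}
with $|Q|\lesssim1$ on $(0,K)$, and $v\sim qz^{3/2}$ as $z\to0$. Let $\mathcal J(\xi)=\sqrt\xi J_1(\xi)$ and $\mathcal Y(\xi)=\sqrt\xi Y_1(\xi)$. By variation of constants,
\begin{equation}\label{volterra}
v(z)=2qk^{-\frac32}\mathcal J(kz)+\int_0^z\Gamma(z,y)\big(Qv-\widetilde w^{1/2}r\big)(y)\,dy,
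\end{equation}
where
\[
\Gamma(z,y):=\frac{\pi}{2k}\big(\mathcal J(ky)\mathcal Y(kz)-\mathcal J(kz)\mathcal Y(ky)\big).
\]
Set $\mu(\xi):=\min\{\xi,1\}^{3/2}$. From $|\mathcal J|\lesssim\mu$ and $|\mathcal Y|\lesssim\mu^{-1/3}$ we infer that
\[
|\Gamma(z,y)|\lesssim k^{-1}\frac{\mu(kz)}{\mu(ky)}\qquad\text{for }y\leq z.
\]
Moreover, Lemma \ref{lem:approx} and \eqref{margin} show that $|\widetilde w^{1/2}r|\lesssim qk^{-3/2}\mu(kz)$. Hence, the supremum $M$ of $|v|/\mu(k\,\cdot)$ over any interval $(0,z_1]$ with $z_1<K$, which is finite, satisfies $M\lesssim qk^{-3/2}+k^{-1}M$. So $M\lesssim qk^{-3/2}$, and \eqref{volterra} gives
\begin{equation}\label{vasy}
v(z)=2qk^{-\frac32}\big(\mathcal J(kz)+O(k^{-1}\mu(kz))\big).
\end{equation}
Differentiating \eqref{volterra}, we also find $|v'|\lesssim qk^{-1/2}$ on $[K/2,K)$. Thus $v(K)$ exists. It is continuous in $(k,a)$, by this uniform bound and continuous dependence on compact subsets of $(0,K)$. We define
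\[
A:=\tfrac12\sqrt{\pi/2}\;q^{-1}k^{\frac32}v(K).
\]
Then \eqref{A} follows from \eqref{vasy} and $\mathcal J(\xi)=\sqrt{2/\pi}\cos(\xi-\frac{3\pi}{4})+O(\xi^{-1})$.

If $A=0$, then $|v(z)|\lesssim q(K-z)$ on $[K/2,K)$, where $\widetilde w^{1/2}\simeq K-z$. Together with \eqref{vasy}, this yields $|h|\lesssim q$ on $(0,K)$. Since $q\leq e^{-ka_0}$, the modification of $V$ is never active. So $f=1+O(k^{-2})$ solves Eq.~\eqref{profile} on $(0,c)$, and Lemma \ref{lem:local} applies.
\end{proof}

\subsection{Between the cones}
We now continue $f$ to its maximal interval of existence inside $(c,1)$, where it solves
\begin{equation}\label{between}
\big(\rho^2(1-\rho^2)f'\big)'=\rho^2\left(2+\frac{k^2}{2}\,\frac{f^2-1}{\rho^2-c^2}\right)f.
\end{equation}
All zeros of $f$ are simple. We say that $f$ \emph{escapes} if $|f|>1$ and $ff'>0$ at some point of $(c,1)$. Let $\Omega_l\subset\mathcal R_j$ be the set of parameters for which $f$ escapes and has exactly $l$ zeros in this interval.

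\begin{lem}\label{lem:escape}
The sets $\Omega_l$ are relatively open in $\mathcal R_j$. If $(k,a)$ lies in none of them, then $f$ exists on $[c,1]$ and is analytic there.
\end{lem}
\begin{proof}
By Eq.~\eqref{between}, $|f|$ keeps increasing after a point of escape. So there are finitely many zeros, and all of them lie before that point. The first claim now follows from continuous dependence. If $f^2>1$ somewhere, then, as $f(c)=1$, the mean value theorem gives a point with $f^2>1$ and $(f^2)'>0$. Hence, a solution which does not escape satisfies $|f|\leq1$. It then exists on $[c,1)$ by Eq.~\eqref{between}, and Lemma \ref{lem:local} applies.
\end{proof}

The next lemma describes the kink.
\begin{lem}\label{lem:kink}
For $(k,a)\in\mathcal R_j$, the function $f$ has a first zero on the imaginary $z$-axis, located at $\eta=a+O(k^{-1}\log k)$. Furthermore, for every $\delta>0$ the following holds when $j$ is sufficiently large, depending on $\delta$.
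\begin{enumerate}
\item If $\beta(a)\leq-\delta$, then $(k,a)\in\Omega_1$.
\item If $\beta(a)\geq\delta$, then $f$ has at least two zeros in $(c,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We regard all functions as functions of $\eta$ and begin with the linear regime. As long as $\eta\leq\frac35K'$ and $|h|\leq k^{-2}$, the function $v:=W^{1/2}f_0h$ satisfies
\[
v''-\Big(k^2+\frac{3}{4\eta^2}\Big)v=Qv+W^{1/2}f_0r,\qquad v\sim-q\eta^{3/2}\text{ as }\eta\to0,
\]
with a new coefficient $|Q|\lesssim1$. We repeat the derivation of \eqref{vasy} with the modified Bessel functions $\mathcal I(\xi)=\sqrt\xi I_1(\xi)$ and $\sqrt\xi K_1(\xi)$, and with the weight $\widetilde\mu(\xi)=\mu(\xi)e^\xi$. These functions are $O(\mu e^\xi)$ and $O(\mu^{-1/3}e^{-\xi})$, respectively. So the Volterra kernel is $O(k^{-1}\widetilde\mu(k\eta)/\widetilde\mu(ky))$, while the source is $O(qk^{-3/2}\widetilde\mu(k\eta))$ by Lemma \ref{lem:approx} and \eqref{margin}. This yields
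\[
v=-2qk^{-\frac32}\big(\mathcal I(k\eta)+O(k^{-1}\widetilde\mu(k\eta))\big),\qquad
v'=-2qk^{-\frac12}\big(\mathcal I'(k\eta)+O(k^{-1}\widetilde\mu(k\eta))\big),
\]
the latter for $k\eta\geq1$. In particular, $h$ is exponentially small for $\eta\leq a_0/2$. Both $\mathcal I$ and $\mathcal I'$ are of the form $(2\pi)^{-1/2}e^\xi(1+O(\xi^{-1}))$. So for $\eta\geq a_0/2$ we have
\[
-h\simeq k^{-\frac32}e^{k(\eta-a)},\qquad h'=kh\,(1+O(k^{-1})).
\]
Consequently, $|h|$ first reaches $k^{-2}$ at a point $\eta_*=a+O(k^{-1}\log k)$, where
\begin{equation}\label{exit}
h(\eta_*)=-k^{-2},\qquad h'(\eta_*)=-k^{-1}(1+O(k^{-1})).
\end{equation}

To follow the solution further, we introduce the fast variable $\theta=\frac k2\int_{\eta_*}^\eta f_0$ and restrict ourselves to $0\leq\theta\leq\sqrt k$. In this range $\eta=a+O(k^{-1/2})$. With dots denoting $\theta$-derivatives, Eq.~\eqref{phi} reads
\begin{equation}\label{fast}
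\ddot\varphi+\varepsilon\dot\varphi=2(\varphi^2-1)\varphi+\widetilde r\varphi,
\end{equation}
where
\[
\varepsilon=\frac{2}{kf_0}\Big(\beta+3\frac{\partial_\eta f_0}{f_0}\Big)=\frac2k\big(\beta(a)+O(k^{-\frac12})\big),\qquad
\widetilde r=\frac{4r}{k^2f_0^2}=O(e^{-\frac15kK'}).
\]
We also note that $\dot\varepsilon=O(k^{-2})$. The energy $H:=\dot\varphi^2-(1-\varphi^2)^2$ satisfies
\begin{equation}\label{H}
\dot H=-2\varepsilon\dot\varphi^2+2\widetilde r\varphi\dot\varphi,\qquad H(0)=O(k^{-5}),
\end{equation}
where the initial value follows from \eqref{exit}.

As long as $\varphi\geq-\frac12$ and $|H|\leq\frac12(1-\varphi^2)^2$, we have $-\dot\varphi\simeq1-\varphi\geq k^{-2}$. Integrating \eqref{H} with $\varphi$ as the variable then gives
\[
|H|\lesssim k^{-5}+k^{-1}(1-\varphi)^2\lesssim k^{-1}(1-\varphi^2)^2,
\]
which improves the assumption on $H$. Hence, $\varphi$ decreases with $-\dot\varphi=(1-\varphi^2)(1+O(k^{-1}))$ until it reaches $-\frac12$ at some $\theta_1=O(\log k)$. This proves the claim about the first zero. Since $\int_{-1/2}^1(1-\varphi^2)\,d\varphi=\frac98$, we also obtain
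\begin{equation}\label{H1}
H(\theta_1)=-\frac{9}{2k}\big(\beta(a)+O(k^{-\frac12})\big).
\end{equation}

Suppose that $\beta(a)\leq-\delta$, so that $\varepsilon<0$. By \eqref{H} and \eqref{H1}, we have $H\geq\delta/k$ after $\theta_1$, for as long as $\dot\varphi<0$ and $\varphi\geq-2$. Thus $\dot\varphi^2\geq(1-\varphi^2)^2+\delta/k$. So $\dot\varphi$ stays negative and $\varphi$ reaches $-2$ at some $\theta=O_\delta(\log k)$. At that point $f=f_0\varphi<-1$ and $\partial_\eta f<0$. Therefore, $f$ escapes with exactly one zero.

Suppose now that $\beta(a)\geq\delta$, so that $\varepsilon>0$. As long as $H<0$, we have $|\varphi|<1$ and $|\dot\varphi|<1$. From \eqref{H} and \eqref{H1} we conclude that $H\leq-\delta/k$ on all of $[\theta_1,\sqrt k]$, whence $1-\varphi^2\geq(\delta/k)^{1/2}$ there. By Eq.~\eqref{fast}, the function $\psi=\varphi\exp(\frac12\int\varepsilon)$ solves
\[
\ddot\psi+\Big(2(1-\varphi^2)-\widetilde r-\tfrac12\dot\varepsilon-\tfrac14\varepsilon^2\Big)\psi=0,
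\]
and the coefficient is at least $(\delta/k)^{1/2}$. By Sturm's comparison theorem, $\varphi$ vanishes again in $(\theta_1,\theta_1+\pi(k/\delta)^{1/4}]\subset[\theta_1,\sqrt k]$.
\end{proof}

To combine the two regions, we use a theorem of Browder \cite{Bro60}: if $I$ and $J$ are compact intervals and $g:I\times J\to I$ is continuous, then $\{(k,a):g(k,a)=k\}$ has a connected subset whose projection to $J$ is all of $J$.

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
By \eqref{A}, the function $(-1)^jA$ is positive for $k=k_j$ and negative for $k=k_{j+1}$. Let $g(k,a)$ be the point of $I_j$ nearest to $k+(-1)^jA(k,a)$. Then $g(k,a)=k$ if and only if $A(k,a)=0$. So there is a connected set $\mathcal C\subset\{A=0\}$ which meets both $\{a=a_0\}$ and $\{a=a_1\}$.

Lemma \ref{lem:beta} shows that $\beta(a_0)<0<\beta(a_1)$. Hence, by Lemma \ref{lem:kink}, $\mathcal C$ meets both $\Omega_1$ and its complement. As $\Omega_1$ is open, $\mathcal C$ contains a point
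\[
(k,a)\in\overline{\Omega_1}\setminus\Omega_1.
\]
This point lies in no $\Omega_l$, since these sets are open and disjoint. By Lemmas \ref{lem:inner}, \ref{lem:escape}, and \ref{lem:exterior}, the associated function $f$ is an even analytic solution of Eq.~\eqref{profile} on $\R$. We define $F_j$ and $N_j$ by \eqref{FN}, and $N_j$ is analytic because $f(c)=1$. The extension to $t=T$ and the formula for $n_*(T,x)$ follow from \eqref{outer}.

From $A(k,a)=0$ and \eqref{A} we obtain $kK=(j+\frac54)\pi+O(j^{-1})$, which is the claim on $b_j$. The behaviour on $[0,c]$ is contained in Lemma \ref{lem:inner}. The function $f$ has at most one zero in $(c,1)$, since two simple zeros would persist for nearby parameters in $\Omega_1$. Moreover, $f(1)\neq0$ by Lemma \ref{lem:local}. Thus, the zero from Lemma \ref{lem:kink} is the only one in $[0,1]$. Finally, neither of the two conclusions of that lemma holds at $(k,a)$, which forces $\beta(a)\to0$ as $j\to\infty$. So $a\to\eta_c$, and the zero tends to $\rho_c$.
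\end{proof}

\section{Semigroup theory}\label{sec:semigroup}
We now fix a profile $(F,N)$, a radius $R$, and an integer $m\geq\max\{2,\|F\|_{L^\infty}\}$. From here on, constants may depend on these choices, but not on $T\in(0,1]$. We set
\[
s=T-t,\qquad\tau=\log(T/s),\qquad\Psi(\tau)=\bo D_s\bo u(t).
\]
In these coordinates, $\bo u_*$ becomes the static solution
\[
\Psi_*=\big(Fe,\,(F+\rho F')e,\,N,\,2N+\rho N'\big).
\]
By \eqref{outer}, its components decay like $\rho^{-1}$, $\rho^{-2}$, $\rho^{-2}$, and $\rho^{-4}$, and each derivative gains one power. Since $L^{6/5}\hookrightarrow\dot H^{-1}$, it follows that $\Psi_*\in\Hs$ and
\begin{equation}\label{tail}
\big\|(1-\chi(T\cdot/R))\Psi_*\big\|_\Hs\to0\qquad\text{as }T\to0.
\end{equation}

Let $\bo W(t)$ be the group of the two free wave equations with speeds $1$ and $c$. It preserves every norm $\|\cdot\|_i$, while $\|\bo D_s\bo f\|_i=s^{i+1/2}\|\bo f\|_i$. The free evolution of $\Psi$ is the strongly continuous semigroup $\bo S_0(\tau)=\bo D_{e^{-\tau}}\bo W(1-e^{-\tau})$. Hence, its generator $\bo L_0$ satisfies
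\begin{equation}\label{diss}
\Re(\bo L_0\bo f|\bo f)_\Hs=-\tfrac12\|\bo f\|_0^2-(m+\tfrac12)\|\bo f\|_m^2,\qquad\bo f\in D(\bo L_0).
\end{equation}
For $\bo f\in\Hs$ we have $f_1\in L^6\cap L^\infty$, $\nabla f_1\in H^m$, and $f_3\in H^m$. So the nonlinearity
\[
\bo N(\bo f):=\big(0,\,-f_3f_1,\,0,\,c^2\Delta|f_1|^2\big)
\]
is a continuous quadratic map on $\Hs$. Its derivative at $\Psi_*$ is the bounded operator
\[
\bo L'\bo f=\big(0,\,-Nf_1-Ff_3e,\,0,\,2c^2\Delta(Fe\cdot f_1)\big).
\]
Consequently, $\bo L:=\bo L_0+\bo L'$ generates a semigroup $\bo S$ on $\Hs$. The operator $\bo L'$ is not compact, but its noncompact part can be absorbed by \eqref{diss}.

\begin{lem}\label{lem:dichotomy}
There are a finite rank projection $\bo P$ on $\Hs$, which commutes with $\bo S$, and a constant $\omega\in(0,\frac18)$ such that, for all $\tau\geq0$,
\[
\|\bo S(\tau)(\bo I-\bo P)\|\lesssim e^{-2\omega\tau},\qquad\|e^{-\tau\bo L}\bo P\|\lesssim e^{\frac12\omega\tau}.
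\]
\end{lem}
\begin{proof}
We work in the complexification of $\Hs$. Let $\Pi_\kappa$ be the Fourier projection onto frequencies at most $\kappa\geq1$. For $\|\bo f\|_\Hs\leq1$, all derivatives of $\Pi_\kappa f_1$ are bounded in $L^6$, and all derivatives of $\nabla\Pi_\kappa f_1$ and $\Pi_\kappa f_3$ are bounded in $L^2$. The functions $N$ and $\nabla F$ lie in $L^3$ together with their derivatives, and $F$ tends to zero at infinity. So $\bo L'\Pi_\kappa$ is the norm limit of the operators obtained by cutting off $F$ and $N$. These are compact by Rellich's theorem, and hence so is $\bo L'\Pi_\kappa$.

Next, set $\bo B:=\bo L'(\bo I-\Pi_\kappa)$. H\"older's and Sobolev's inequalities give
\[
\|\bo B\bo f\|_0\lesssim\|(\bo I-\Pi_\kappa)\bo f\|_0\leq\kappa^{-1}\|\bo f\|_\Hs.
\]
In $\|\bo B\bo f\|_m$, the only terms of top order are $F\nabla^mf_3$ and $2cF\nabla^{m+1}f_1$, restricted to high frequencies. All other terms gain a factor $\kappa^{-1}$. As $2c<1$, we obtain
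\[
\|\bo B\bo f\|_m\leq\|F\|_{L^\infty}\|\bo f\|_m+C\kappa^{-1}\|\bo f\|_\Hs.
\]
By \eqref{diss} and the choice of $m$, it follows that
\[
\Re((\bo L_0+\bo B)\bo f|\bo f)_\Hs\leq-\tfrac13\|\bo f\|_\Hs^2
\]
for large $\kappa$. Thus, $\bo L$ is a compact perturbation of the generator of a semigroup which is bounded by $e^{-\tau/3}$.

We now use two standard facts \cite[Sections IV.2 and V.3]{EngNag00}. First, compact perturbations of the generator preserve the essential growth bound, so that of $\bo S$ is at most $-\frac13$. Second, if $\gamma$ exceeds this bound, then the spectrum of $\bo L$ in $\{\Re\lambda\geq\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and $\bo S(\tau)=O(e^{\gamma\tau})$ on the kernel of the associated Riesz projection. Hence, we can choose $\omega\in(0,\frac18)$ such that $\bo L$ has no spectrum in $\{-2\omega\leq\Re\lambda<0\}$, and take $\gamma=-2\omega$. The resulting projection $\bo P$ preserves real functions, and $e^{-\tau\bo L}\bo P$ grows at most polynomially.
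\end{proof}

Since $C_c^\infty$ is dense in $\Hs$ and $\bo P$ has finite rank, there is a subspace $\bo Y\subset C_c^\infty$ which $\bo P$ maps isomorphically onto $\rg\bo P$. We denote the inverse by $\bo J:\rg\bo P\to\bo Y$.

\section{Nonlinear theory}\label{sec:nonlinear}
The first component of an element of $\Hs$ need not be square integrable. We therefore replace the mass term $u$ in Eq.~\eqref{KGZ} by $\chi(\frac{x}{4R})u$ for the moment. In similarity coordinates this term becomes
\[
\bo M(\tau)\bo f:=\Big(0,\,-s^2\chi\big(\tfrac{s\,\cdot}{4R}\big)f_1,\,0,\,0\Big),\qquad s=Te^{-\tau}.
\]
The cutoff has $L^3$ norm $O(s^{-1})$ and $f_1\in L^6$, so $\|\bo M(\tau)\|\lesssim Te^{-\tau}$ on $\Hs$. For $\Phi=\Psi-\Psi_*$, the modified system takes the form
\begin{equation}\label{duhamel}
\Phi(\tau)=\bo S(\tau)\Phi(0)+\int_0^\tau\bo S(\tau-\tau')\bo G_\Phi(\tau')\,d\tau',\qquad
\bo G_\Phi:=\bo N(\Phi)+\bo M(\Psi_*+\Phi).
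\end{equation}

\begin{lem}\label{lem:fixedpoint}
There is a constant $C_0\geq1$ such that the following holds for all small $\delta>0$ and all $T\leq\delta/C_0$. For every $\bo f\in\Hs$ with $\|\bo f\|_\Hs\leq\delta/C_0$ there is an $\bo h\in\bo Y$, Lipschitz in $\bo f$, such that Eq.~\eqref{duhamel} has a global solution with
\[
\Phi(0)=\bo f+\bo h,\qquad\|\Phi(\tau)\|_\Hs\leq\delta e^{-\omega\tau}.
\]
\end{lem}
\begin{proof}
Let $\mathcal X$ be the space of continuous $\Phi:[0,\infty)\to\Hs$ with finite norm $\|\Phi\|_{\mathcal X}=\sup_\tau e^{\omega\tau}\|\Phi(\tau)\|_\Hs$. On the ball of radius $\delta\leq1$ we have
\[
\|\bo G_\Phi\|_{\mathcal X}\lesssim\delta^2+T,\qquad
\|\bo G_\Phi-\bo G_{\widetilde\Phi}\|_{\mathcal X}\lesssim(\delta+T)\|\Phi-\widetilde\Phi\|_{\mathcal X}.
\]
We define
\[
\bo h_\Phi:=-\bo J\Big(\bo P\bo f+\int_0^\infty e^{-\tau'\bo L}\bo P\bo G_\Phi(\tau')\,d\tau'\Big)
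\]
and
\begin{align*}
\bo K(\Phi)(\tau):={}&\bo S(\tau)(\bo I-\bo P)(\bo f+\bo h_\Phi)+\int_0^\tau\bo S(\tau-\tau')(\bo I-\bo P)\bo G_\Phi(\tau')\,d\tau'\\
&-\int_\tau^\infty e^{(\tau-\tau')\bo L}\bo P\bo G_\Phi(\tau')\,d\tau'.
\end{align*}
By Lemma \ref{lem:dichotomy}, $\|\bo K(\Phi)\|_{\mathcal X}\lesssim\|\bo f\|_\Hs+\delta^2+T$, and $\bo K$ has Lipschitz constant $O(\delta+T)$. So for large $C_0$ and small $\delta$, the map $\bo K$ is a contraction of the ball. Its fixed point $\Phi$ is Lipschitz in $\bo f$, and so is $\bo h:=\bo h_\Phi$. By the definition of $\bo h$, the last term of $\bo K(\Phi)$ equals
\[
\bo S(\tau)\bo P(\bo f+\bo h)+\int_0^\tau\bo S(\tau-\tau')\bo P\bo G_\Phi(\tau')\,d\tau'.
\]
Hence, $\Phi$ solves Eq.~\eqref{duhamel} with $\Phi(0)=\bo f+\bo h$.
\end{proof}

The next lemma shows that no other singularity forms up to time $T$.
\begin{lem}\label{lem:away}
Let $\delta$ be sufficiently small, and let $\bo u$ be the solution of the modified system given by Lemma \ref{lem:fixedpoint}. For every $s_0\in(0,T]$ there is a $\bo z\in C([0,1],\Hs)$ with $\sup_{t'}\|\bo z(t')\|_\Hs\lesssim(s_0/T)^\omega$ such that
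\[
\bo D_{s_0}\big[(\bo u-\bo u_*)(T-s_0+s_0t')\big]=\bo z(t')\qquad\text{for }|x|\geq3,\ 0\leq t'<1.
\]
\end{lem}
\begin{proof}
Put $\tau_0=\log(T/s_0)$ and $\widetilde{\bo u}(t')=\bo D_{s_0}\bo u(T-s_0+s_0t')$, and define $\widetilde{\bo u}_*$ in the same way. If $\bo A$ is the generator of $\bo W$, then
\[
\partial_{t'}\widetilde{\bo u}=\bo A\widetilde{\bo u}+\bo N(\widetilde{\bo u})+\bo M(\tau_0)\widetilde{\bo u},\qquad\widetilde{\bo u}(0)=\Psi_*+\Phi(\tau_0).
\]
The function $\widetilde{\bo u}_*$ is the self-similar solution with blowup time $1$, and does not depend on $s_0$. By \eqref{outer} and Theorem \ref{thm:profiles}, $\bo g:=(1-\chi(\cdot/2))\widetilde{\bo u}_*$ belongs to $C([0,1],\Hs)$. Let $\bo z$ solve
\[
\partial_{t'}\bo z=\bo A\bo z+\bo N(\bo g+\bo z)-\bo N(\bo g)+\bo M(\tau_0)(\bo g+\bo z),\qquad\bo z(0)=\Phi(\tau_0).
\]
The data and the forcing $\bo M(\tau_0)\bo g$ are of size $O(\delta(s_0/T)^\omega)$, since $s_0\leq\delta s_0/T$. As $\bo W$ is unitary, Gronwall's inequality shows that, for small $\delta$, $\bo z$ exists on $[0,1]$ and obeys the same bound.

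In $|x|>2$, the functions $\bo g+\bo z$ and $\widetilde{\bo u}$ solve the same system with the same data. Their difference solves a linear system of wave equations with speeds at most $1$. Its local energy in $H^2\times H^1\times H^1\times L^2$ controls all coupling terms. Hence, the local energy estimate shows that the two functions agree in $|x|\geq2+t'$.
\end{proof}

We can now prove the second theorem.
\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Fix $\delta$ as in Lemmas \ref{lem:fixedpoint} and \ref{lem:away}, and set $\delta_0=\delta/(2C_0)$. Let $T\leq\min\{R,\delta/C_0\}$ be so small that the norm in \eqref{tail} is at most $\delta_0$ and all elements of $\bo Y$ are supported in $\B_{R/T}$. We apply Lemma \ref{lem:fixedpoint} to
\[
\bo f=\bo v-(1-\chi(T\cdot/R))\Psi_*.
\]
This yields a solution $\bo u$ of the modified system on $[0,T)$ which has the prescribed data and satisfies \eqref{conv}.

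The data are supported in $\B_R$, and $u$ solves a linear wave equation whose potential is bounded on compact time intervals. So $u(t)$ is supported in $\B_{R+t}$, and since $c<1$, the same is true for $n(t)$. On $\B_{2R}$ we have $\chi(\frac{x}{4R})=1$. Therefore, $\bo u$ solves Eq.~\eqref{KGZ}.

The extension to $t=T$ for $x\neq0$ follows from Lemma \ref{lem:away}, since $s_0$ can be taken arbitrarily small. For \eqref{pointwise}, we use that $\|f_1\|_{L^\infty}+\|f_3\|_{L^\infty}\lesssim\|\bo f\|_\Hs$. If $|x|\leq3(T-t)$, the estimate follows from \eqref{conv}. Otherwise, it follows from Lemma \ref{lem:away} with $s_0=|x|/3$.

Finally, the Moser estimates give $\|\bo N(\bo f)\|_i\lesssim_i\|\bo f\|_\Hs(\|\bo f\|_0+\|\bo f\|_i)$ for every integer $i\geq m$. By Gronwall's inequality, higher regularity of the data persists on $[0,T)$. So the solution is smooth whenever $\bo v$ is.
\end{proof}

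\end{document}
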